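\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gC}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\GC}{G_{\mathbb{C}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}

\begin{document}

\title{Fuchsian monodromy and invariant distributions on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the monodromy of a linear differential equation with three simple
poles and residues in a finite-dimensional Lie algebra, as a function of the
residues. Its derivative is a matrix beta integral, whose determinant can be
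found by one integration by parts.

This gives a short, self-contained proof of the Kashiwara--Vergne conjecture on
invariant distributions, in the form established by Andler, Dvorsky and Sahi,
and hence of Duflo's isomorphism. The proof uses no configuration spaces, no
pentagon equation and no structure theory. It also applies to Lie supergroups.
\end{abstract}

\section{Introduction}

In \cite{KV}, M. Kashiwara and M. Vergne conjectured that Duflo's isomorphism
\cite{Du} extends to germs of invariant distributions. The case in which one
factor has point support was settled by M. Andler, A. Dvorsky and S. Sahi
\cite{ADS}, in a sharp form concerning differential operators (Theorem
\ref{main} below). Their argument, like those of \cite{AST} and \cite{AM}, rests
on Kontsevich's integrals over configuration spaces \cite{Ko}. A second family
of proofs \cite{AT,AET} starts from a Drinfeld associator \cite{Dr}, and obtains
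the crucial Jacobian identity from the pentagon equation and a cohomology
computation.

We shall show that this Jacobian can be computed directly, by the classical
argument which expands Euler's beta integral as an infinite product.

Let $G$ be a Lie group with Lie algebra $\g$. By Ado's theorem we may regard the
complexification $\gC$ as a Lie algebra of matrices; let $\GC$ be the
corresponding connected group. For small $x,y\in\gC$ put
$Z(x,y)=\log(e^xe^y)$, $\hat x=x/2\pi i$, and
\[
q(x)=\det\left(\frac{\sinh(\ad x/2)}{\ad x/2}\right)^{1/2},\qquad
\theta(x)=\prod_{n\geq1}\det\left(\Big(1+\frac{\ad\hat x}{n}\Big)
e^{-\ad\hat x/n}\right).
\]
Both functions are holomorphic and $\Ad$-invariant near $0$. Euler's product for
the sine gives
\begin{equation}\label{sine}
\theta(x)\theta(-x)=q(x)^2,\qquad\text{and hence}\quad |\theta(x)|=q(x)
\ \text{ for }x\in\g .
\end{equation}
Our starting point is the following

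\begin{theorem}\label{jacobian}
There are holomorphic maps $a,b$ from a neighborhood of $0$ in $\gC\times\gC$ to
$\GC$, with $a(0)=b(0)=1$, such that the map
\[
F(x,y)=(X,Y)=(\Ad(a)x,\ \Ad(b)y)
\]
satisfies
\[
Z(X,Y)=x+y,\qquad
\det dF=\det\Ad(ab)\,\frac{\theta(x+y)}{\theta(x)\theta(y)} .
\]
\end{theorem}

Next, fix a basis $e_1,\dots,e_d$ of $\g$, and let $\adj_k$ be the adjoint
vector field $(\adj_kf)(x)=df_x([x,e_k])$. On $\g\times\g$ it has two copies,
$\adj_k^x$ and $\adj_k^y$. Put $Z_t(x,y)=t^{-1}Z(tx,ty)$, so that $Z_0=x+y$. For
a smooth function $f$ near $0\in\g$, define
\[
(M_tf)(x,y)=\frac{q(tx)\,q(ty)}{q(tZ_t(x,y))}\,f(Z_t(x,y)).
\]

\begin{theorem}\label{homotopy}
There are real functions $\alpha_t^k(x,y)$ and $\beta_t^k(x,y)$, analytic in
$(t,x,y)$ near $[0,1]\times\{0\}\times\{0\}$, such that for all $f$
\begin{equation}\label{hom}
\partial_tM_tf=\sum_{k=1}^d\Big(\adj_k^x(\alpha_t^kM_tf)
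+\adj_k^y(\beta_t^kM_tf)\Big).
\end{equation}
\end{theorem}

We turn to distributions, with the notation of \cite{ADS}. Let $\mathfrak D$ be
the algebra of germs at $0\in\g$ of differential operators with analytic
coefficients, and let $\mathfrak R=\sum_k\adj_k\mathfrak D$. The space
$\mathbf S$ of germs of distributions at $0$ is a right $\mathfrak D$-module:
$\langle P\cdot D,f\rangle=\langle P,Df\rangle$. A germ is \emph{invariant} if
all the $\adj_k$ annihilate it, and invariant germs form a subspace $\mathbf I$.
The distributions supported at $0\in\g$ and at $1\in G$ form the convolution
algebras $\mathcal S=S(\g)$ and $\mathcal U=U(\g)$. We write
$\mathcal I=\mathcal S\cap\mathbf I$, and $\mathcal Z$ for the center of
$\mathcal U$. Finally, for $P\in\mathbf S$ put
\[
\eta(P)=\exp_*(Pq),
\]
and let $\exp^*$ denote the inverse of $\exp_*$. The goal of the paper is the
following result, which is \cite[Theorem 1.4]{ADS}.

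\begin{theorem}\label{main}
Let $p\in\mathcal I$. The operator $D_p$ defined on $\mathbf S$ by
\[
P\cdot D_p=\exp^*\big(\eta(P*_{\g}p)-\eta(P)*_G\eta(p)\big)
\]
belongs to $\mathfrak R$.
\end{theorem}

Its standard consequences are the following two corollaries.

\begin{corollary}\label{module}
If $P\in\mathbf I$ and $p\in\mathcal I$, then
$\eta(P*_{\g}p)=\eta(P)*_G\eta(p)$. In particular,
$\eta:\mathcal I\to\mathcal Z$ is an isomorphism of algebras, and $\eta$ carries
germs of invariant eigendistributions on $\g$ to such germs on $G$.
\end{corollary}

\begin{corollary}[Duflo \cite{Du}]\label{solv}
A nonzero bi-invariant differential operator on $G$ has a local fundamental
solution, and so is locally solvable.
\end{corollary}

The statements about Kontsevich's $\star$-product from which \cite{ADS} derives
Theorem \ref{main} are recovered at the end of Section \ref{s-kv}. Supergroups
are treated in Section \ref{s-super}.

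The closest earlier work is that of Alekseev, Enriquez and Torossian
\cite[\S2]{AET}. Up to normalization, $F$ is the map which they attach to the
Knizhnik--Zamolodchikov associator, and Theorem \ref{jacobian} is a form of
their formula for its Jacobian. The passage from $F$ to vector fields by
rescaling, and the device of taking real parts, come from \cite{AT,AET}. The
passage from vector fields to distributions is that of \cite{KV}. Alekseev and
Naef \cite{AN} use the same differential equation to prove the formality of the
Goldman--Turaev Lie bialgebra, which is tied to the Kashiwara--Vergne equations
by the theory of \cite{AKKN}. That determinants of period matrices are products
of gamma factors is also well known, as is the use of difference equations to
prove it \cite{Va,LS,Te}; Lemma \ref{beta} is an elementary instance.

What we add is the direct proof of Theorem \ref{jacobian}: the Jacobian is one
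of these period determinants (Lemma \ref{derivative}). This replaces the whole
of the associator theory. It also makes convergence estimates for Lie series
unnecessary, since every function that occurs is analytic by construction. No
result of the papers just mentioned is used in proving Theorem \ref{main}.

\section{Relevant facts on Fuchsian equations}\label{s-facts}

We fix a norm on $\gC$ and use the associated operator norm.

\subsection{Local solutions}

The first lemma is classical. We include a proof which shows that the solution
takes values in $\GC$.

\begin{lemma}\label{frobenius}
Let $r\in\gC$ with $\|\ad r\|\leq\frac14$, and let $R$ be a holomorphic map from
the unit disk to $\gC$. Then the equation $u'=(r/w+R(w))u$ has a solution
$u=h(w)w^r$, where $h$ is a holomorphic map from the disk to $\GC$ and $h(0)=1$.
It depends holomorphically on any parameters on which $r$ and $R$ do, and $h=1$
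if $R=0$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$ let $g(t,w)\in\GC$ solve
\[
\partial_tg=w\,\big(t^{-\ad r}R(tw)\big)\,g,\qquad g(0,w)=1 .
\]
The coefficient is $O(t^{-1/4})$, and becomes continuous after the substitution
$t=\sigma^2$. So $g$ exists, is unique, and is holomorphic in $w$ and the
parameters. Put $h(w)=g(1,w)$. By uniqueness,
$t^rg(t\sigma,w)t^{-r}=g(\sigma,tw)$, whence $g(t,w)=t^{-r}h(tw)t^r$.
Differentiating at $t=1$ gives $wRh=wh'-rh+hr$, which is the equation for
$hw^r$.
\end{proof}

\subsection{A matrix beta integral}

Let $A$, $B$ and $S=A+B$ be operators of norm at most $\frac14$ on a
finite-dimensional space. Suppose that $K(z)$, $0<z<1$, satisfies
\begin{equation}\label{K}
K'=-K\Big(\frac Sz+\frac A{1-z}\Big),\qquad
K(z)=\begin{cases}O(z^{-1/4}),&z\to0,\\
(1-z)^A+O\big((1-z)^{3/4}\big),&z\to1.\end{cases}
\end{equation}
For $n\geq0$ define
\[
I_n(z)=\int_0^zK(w)\,\frac{w^n\,dw}{1-w},\qquad
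L_n=\lim_{z\to1}\big(K(z)+AI_n(z)\big).
\]
For scalars, $K=z^{-S}(1-z)^A$ and $L_0=\Gamma(1+A)\Gamma(1-S)/\Gamma(1-B)$. The
product form of this formula survives for determinants, although $A$ and $B$
need not commute.

\begin{lemma}\label{beta}
The limits $L_n$ exist, and
\[
\det L_0=\prod_{n\geq1}\frac{\det(1-B/n)}{\det(1+A/n)\,\det(1-S/n)} .
\]
\end{lemma}

\begin{proof}
In the special case $S=0$, $K=(1-z)^A$, we have
\[
K(z)+AI_n(z)=1+A\int_0^z(1-w)^A\,\frac{w^n-1}{1-w}\,dw .
\]
This has a limit $L_n^0$, and $L_0^0=1$. In general, write
$K=(1-z)^A+(1-z)N$. Then $\|N\|\leq Cz^{-1/4}(1-z)^{-1/4}$ by (\ref{K}), so
$L_n$ exists and
\begin{equation}\label{asym}
L_n=L_n^0+A\int_0^1N(w)w^n\,dw=L_n^0+O(n^{-3/4}).
\end{equation}

For $n\geq1$, the differential equation gives
\[
(z^nK)'=\frac K{1-z}\Big(z^{n-1}(n-S)-z^n(n-B)\Big).
\]
Integrating from $0$, we get $z^nK=I_{n-1}(n-S)-I_n(n-B)$, and therefore
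\[
(K+AI_{n-1})(n-S)-(K+AI_n)(n-B)=z^nAK-KA .
\]
The right side tends to $0$ as $z\to1$, by (\ref{K}). Hence
\begin{equation}\label{rec}
L_{n-1}(1-S/n)=L_n(1-B/n).
\end{equation}
In the special case $B=-A$, and (\ref{rec}) shows that
$(L_n^0)^{-1}=\prod_{m\leq n}(1+A/m)$, which is $O(n^{1/4})$. So
$L_n(L_n^0)^{-1}\to1$ by (\ref{asym}). Taking determinants in (\ref{rec}), we
obtain
\[
\det L_0=\det\big(L_n(L_n^0)^{-1}\big)
\prod_{m\leq n}\frac{\det(1-B/m)}{\det(1+A/m)\,\det(1-S/m)},
\]
and it remains to let $n\to\infty$.
\end{proof}

\section{Monodromy map for Lie algebras}\label{s-mono}

Let $x,y\in\gC$ be small and put $s=x+y$. Consider the equation
\begin{equation}\label{ode}
u'=\Big(\frac{\hat s}z+\frac{\hat x}{1-z}\Big)u .
\end{equation}
In the coordinates $w=z$, $w=1-z$ and $w=1/z$ it has the form required in Lemma
\ref{frobenius}, with $r=\hat s$, $-\hat x$ and $-\hat y$ respectively. We
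obtain three solutions
\[
u_0=h_0(z)\,z^{\hat s},\qquad u_1=h_1(1-z)\,(1-z)^{-\hat x},\qquad
u_\infty=h_\infty(1/z)\,z^{\hat y}.
\]
We take principal branches and continue these solutions to the upper half-plane
$\mathcal H$. The elements
\[
a=u_0^{-1}u_1,\qquad b=u_0^{-1}u_\infty
\]
of $\GC$ do not depend on $z$. They are holomorphic in $(x,y)$ and equal to $1$
at the origin. Put $X=\Ad(a)x$ and $Y=\Ad(b)y$.

Let $A=\ad\hat x$, $B=\ad\hat y$ and $S=\ad\hat s$. On $(0,1)$, the function
\[
K=\Ad(u_1)^{-1}=(1-z)^A\Ad(h_1(1-z))^{-1}=\Ad(a)^{-1}z^{-S}\Ad(h_0(z))^{-1}
\]
satisfies (\ref{K}), locally uniformly in $(x,y)$. Let $I_0$ and $L_0$ be the
corresponding quantities from Section \ref{s-facts}.

\begin{lemma}\label{derivative}
The derivative of $X$ with respect to $x$, with $s$ held fixed, is $\Ad(a)L_0$.
\end{lemma}

\begin{proof}
Since $Ax=0$, we have $K(z)x=x+O((1-z)^{3/4})$. Hence
\[
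X(z):=u_0^{-1}xu_0=\Ad(a)K(z)x\longrightarrow X\qquad(z\to1).
\]
The convergence is locally uniform in the complex parameters $(x,s)$, so it
persists after differentiation in these parameters.

Let $\delta$ be the derivative for which $\delta x=v$ and $\delta s=0$, and put
$\xi=u_0^{-1}\delta u_0$. By (\ref{ode}), $\xi'=\Ad(u_0)^{-1}\hat v/(1-z)$.
Also $\xi=z^{-S}(h_0^{-1}\delta h_0)=O(z^{3/4})$ as $z\to0$. Thus
$\xi=\Ad(a)I_0(z)\hat v$, and
\[
\delta X(z)=u_0^{-1}vu_0+[X(z),\xi]=\Ad(a)\big(Kv+[Kx,I_0\hat v]\big).
\]
Since $I_0(z)=O((1-z)^{-1/4})$, replacing $Kx$ by $x$ does not affect the limit
as $z\to1$. As $[x,I_0\hat v]=AI_0v$, this limit is $\Ad(a)L_0v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobian}]
Take a base point in $\mathcal H$. Let $\gamma_0$ be the loop which crosses the
real axis downward in $(-\infty,0)$ and upward in $(0,1)$. Let $\gamma_1$ cross
downward in $(0,1)$ and upward in $(1,\infty)$. Continuation along $\gamma_0$
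takes $u_0$ to $u_0e^s$. Continuation along $\gamma_1$ takes $u_1$ to
$u_1e^{-x}$, hence $u_0$ to $u_0e^{-X}$. The loop $\gamma_0$ followed by
$\gamma_1$ is homotopic to a large positive circle, which takes $u_\infty$ to
$u_\infty e^y$, hence $u_0$ to $u_0e^Y$. Therefore $e^{-X}e^s=e^Y$, that is,
$Z(X,Y)=s$.

Put $\chi=\tr\ad$. For a solution $u$ of (\ref{ode}), $\det\Ad(u)$ solves the
scalar equation obtained by applying $\chi$ to the coefficient. So
\[
\det\Ad(u_0)=z^{\chi(\hat s)}(1-z)^{-\chi(\hat x)},\qquad
\det\Ad(u_\infty)=z^{\chi(\hat s)}(z-1)^{-\chi(\hat x)} .
\]
On $\mathcal H$ we have $\log(z-1)=\log(1-z)+\pi i$, whence
$\det\Ad(b)=e^{-\chi(x)/2}$.

By Lemmas \ref{derivative} and \ref{beta}, the map $(x,y)\mapsto(X,s)$ has
Jacobian
\[
\det\Ad(a)\,\det L_0=\det\Ad(a)\,\frac{\theta(-y)}{\theta(x)\theta(-s)} ;
\]
the exponential factors in the three $\theta$'s cancel because $S=A+B$. This map
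is $F$ followed by $(X,Y)\mapsto(X,Z(X,Y))$. By the formula for the differential
of $\exp$, the latter map has Jacobian $j(Y)/j(s)=j(y)/j(s)$, where
\[
j(x)=\det\frac{1-e^{-\ad x}}{\ad x}=e^{-\chi(x)/2}\,\theta(x)\theta(-x)
\]
by (\ref{sine}). Consequently
\[
\det dF=\det\Ad(a)\,\frac{\theta(-y)}{\theta(x)\theta(-s)}\cdot
e^{-\chi(x)/2}\,\frac{\theta(s)\theta(-s)}{\theta(y)\theta(-y)}
=\det\Ad(ab)\,\frac{\theta(s)}{\theta(x)\theta(y)} .\qedhere
\]
\end{proof}

\section{Homotopy formula for Lie algebras}\label{s-hom}

Given maps $\alpha_t,\beta_t$ from $\g\times\g$ to $\g$, consider the vector
field and the function
\[
V_t=([\alpha_t,x],[\beta_t,y]),\qquad
\Delta_t=\tr\big(\ad x\circ\partial_x\alpha_t+\ad y\circ\partial_y\beta_t\big).
\]
Put $\mu_t(x)=\partial_t\log q(tx)$. The next lemma contains the two equations
of Kashiwara and Vergne for the Lie algebra $\g$.

\begin{lemma}\label{kv}
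There are $\g$-valued maps $\alpha_t,\beta_t$, analytic in $(t,x,y)$ near
$[0,1]\times\{0\}\times\{0\}$, such that
\begin{equation}\label{kveq}
(\partial_t+V_t)Z_t=0,\qquad \Delta_t=\mu_t(x)+\mu_t(y)-\mu_t(Z_t).
\end{equation}
\end{lemma}

\begin{proof}
We first work over $\mathbb C$. Put $a_t=a(tx,ty)$, $b_t=b(tx,ty)$ and
\[
F_t(x,y)=t^{-1}F(tx,ty)=(\Ad(a_t)x,\ \Ad(b_t)y).
\]
As $dF(0)=1$, the map $F$ is invertible near $0$. So $F_t$ and its inverse
$t^{-1}F^{-1}(tx,ty)$ are holomorphic for $|t|<2$ and $(x,y)$ small. Define
\[
\alpha_t=(\partial_ta_t\cdot a_t^{-1})\circ F_t^{-1},\qquad
\beta_t=(\partial_tb_t\cdot b_t^{-1})\circ F_t^{-1},
\]
so that $\partial_tF_t=V_t\circ F_t$. Differentiating $Z_t\circ F_t=x+y$ in $t$
gives the first equation.

Next, Theorem \ref{jacobian} gives
\[
\det dF_t=\det\Ad(a_tb_t)\,\frac{\theta(tx+ty)}{\theta(tx)\theta(ty)} .
\]
Take the logarithmic derivative in $t$, which by Liouville's formula is
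$(\tr dV_t)\circ F_t$, and compose with $F_t^{-1}$. Since the function
$\nu_t(x)=\partial_t\log\theta(tx)$ is $\Ad$-invariant, the result is
\[
\tr dV_t=\chi(\alpha_t+\beta_t)+\nu_t(Z_t)-\nu_t(x)-\nu_t(y).
\]
On the other hand, $\tr dV_t=\chi(\alpha_t+\beta_t)-\Delta_t$ directly from the
definition of $V_t$. So the second equation holds with $\nu$ in place of $\mu$.

Now restrict to real $t,x,y$. Both equations are affine in $(\alpha_t,\beta_t)$,
with real linear part. Moreover $Z_t$ is real, and
$\operatorname{Re}\nu_t=\mu_t$ by (\ref{sine}). Hence the real parts of
$\alpha_t$ and $\beta_t$ satisfy (\ref{kveq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
The field $V_t$ annihilates $q(tx)$ and $q(ty)$, and $\partial_t+V_t$
annihilates $Z_t$. Therefore
\[
(\partial_t+V_t)M_tf=\big(\mu_t(x)+\mu_t(y)-\mu_t(Z_t)\big)M_tf=\Delta_tM_tf .
\]
Write $\alpha_t=\sum\alpha_t^ke_k$ and $\beta_t=\sum\beta_t^ke_k$. For any
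function $\phi(x,y)$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\sum_k\Big(\adj_k^x(\alpha_t^k\phi)+\adj_k^y(\beta_t^k\phi)\Big)
=\Delta_t\phi-V_t\phi .
\end{equation}
Taking $\phi=M_tf$, we obtain (\ref{hom}).
\end{proof}

\section{Kashiwara--Vergne conjecture and its consequences}\label{s-kv}

Let $p\in\mathcal S$ have order $l$, and write $\langle p,\phi\rangle_y$ for the
function of $x$ obtained by applying $p$ to $\phi(x,\cdot)$. Define
\[
\partial_pf=\langle p,M_0f\rangle_y,\qquad
\partial_p^1f=\langle p,M_1f\rangle_y,\qquad
E_kf=-\int_0^1\langle p,\alpha_t^kM_tf\rangle_y\,dt .
\]
Here $p$ takes at most $l$ derivatives at $y=0$, and $Z_t(x,0)=x$. By the chain
rule, all these operators therefore belong to $\mathfrak D$ and have order at
most $l$.

\begin{proof}[Proof of Theorem \ref{main}]
By the definitions of $\eta$ and of the two convolutions,
\[
\langle P\cdot D_p,f\rangle
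=\big\langle P\otimes p,\ (qf)(x+y)-q(x)q(y)f(Z(x,y))\big\rangle .
\]
The function on the right is $M_0(qf)-M_1(qf)$, so
$D_p=(\partial_p-\partial_p^1)\,q$. Now apply $p$ to (\ref{hom}) in the variable
$y$. The terms with $\adj_k^y$ vanish because $p$ is invariant, while $\adj_k^x$
commutes with the pairing. Integrating over $0\leq t\leq1$, we find
\begin{equation}\label{final}
\partial_p-\partial_p^1=\sum_k\adj_kE_k .
\end{equation}
Hence $D_p=\sum_k\adj_kE_k\,q\in\mathfrak R$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{module} and \ref{solv}]
The first assertion holds because $\mathbf I\cdot\mathfrak R=0$. The map $\eta$
is bijective and commutes with the adjoint action, so it takes $\mathcal I$ onto
$\mathcal Z$ and invariant germs to invariant germs. The rest of Corollary
\ref{module} follows.

For Corollary \ref{solv} we argue as in \cite{ADS}. The given operator is
convolution with $\eta(p)$ for some nonzero $p\in\mathcal I$. By a theorem of
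Ra\"{\i}s \cite{Ra} on constant coefficient operators, there is
$P\in\mathbf I$ with $P*_{\g}p=\delta_0$. Then $\eta(P)*_G\eta(p)=\delta_1$.
\end{proof}

Finally, we translate (\ref{final}) into the language of Kontsevich's product
$\star$ on $\mathcal S$. To identify this product we quote two facts, which are
used nowhere else. By \cite[\S8.3]{Ko}, there is an algebra isomorphism
$\kappa:(\mathcal S,\star)\to\mathcal U$ with $\kappa(p\tau)=\eta(p)$, where
$\tau=\exp\sum_{n\geq1}c_{2n}\tr(\ad x)^{2n}$ is a formal series whose
coefficients are multiples of the weights of the wheel graphs. By \cite{Sh}
these weights vanish, so $\tau=1$. We thus recover Theorems 1.1 and 1.3 of
\cite{ADS}.

\begin{corollary}
If $p\in\mathcal S$ has order $l$, then exactly one operator
$\partial_p^\star\in\mathfrak D$ satisfies $r\star p=r\cdot\partial_p^\star$ for
all $r\in\mathcal S$, and its order is $l$. If $p\in\mathcal I$, then
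$\partial_p\tau-\tau\partial^\star_{p\tau}\in\mathfrak R$.
\end{corollary}

\begin{proof}
The quoted facts give $\eta(r\star p)=\eta(r)*_G\eta(p)$, that is,
$\langle r\star p,f\rangle=\langle r\otimes p,M_1f\rangle$. So we may take
$\partial_p^\star=\partial_p^1$. Its order is exactly $l$, since
$(\partial_p^1f)(0)=\langle p,f\rangle$. If $D\in\mathfrak D$ annihilates
$\mathcal S$, then for every polynomial $f$ the analytic function $Df$ has zero
Taylor series, so $D=0$. This proves uniqueness. The last assertion is
(\ref{final}).
\end{proof}

\section{Extension to Lie supergroups}\label{s-super}

\subsection{Preliminaries on odd coordinates}

Let $G$ be a Lie supergroup with Lie superalgebra $\g=\g_0\oplus\g_1$, and let
$(e_k)$ be a homogeneous basis, with parities $|e_k|$. Let $\Lambda$ be the
Grassmann algebra generated by the odd coordinates of $\g\times\g$ and one
auxiliary generator $\lambda$. An analytic function on $\g\times\g$ is an
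analytic function of the even coordinates with values in $\Lambda$, not
involving $\lambda$. The generic points $x=\sum x^ke_k$ and $y=\sum y^ke_k$ lie
in the \emph{ordinary} Lie algebra $(\Lambda\otimes\g)_0$, and depend on the
even coordinates as numerical parameters.

Give $\Lambda$ an algebra norm in which the generators are small. Then $x$ and
$y$ are small whenever the even coordinates are. We realize $\g$ by
supermatrices, inducing from a faithful representation of $\g_0$, and take for
$\GC$ the connected matrix group with Lie algebra $(\Lambda\otimes\gC)_0$. We
regard $\ad x$, $\Ad(a)$ and differentials of maps as even $\Lambda$-linear
operators. Everywhere, including the definitions of $q$, $\theta$, $\chi$ and
$\Delta_t$, we replace $\det$ by the Berezinian $\Ber$ and $\tr$ by the
supertrace $\str$.

\subsection{The theorems for Lie supergroups}

\begin{theorem}
With these conventions, Theorems \ref{jacobian}, \ref{homotopy} and \ref{main}
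and Corollary \ref{module} hold for $G$, provided that the $k$-th summand of
{\rm(\ref{hom})} is multiplied by $(-1)^{|e_k|}$.
\end{theorem}

\begin{proof}
Lemma \ref{frobenius} and the monodromy argument apply to
$(\Lambda\otimes\gC)_0$. They produce $a$, $b$, $X$, $Y$ as analytic
superfunctions with $Z(X,Y)=x+y$. The proof of Lemma \ref{derivative} uses only
that $\delta$ is an even derivation with $\delta s=0$ which commutes with the
limits taken. In the coordinates $(x,s)$ it therefore also applies to
$\delta=\lambda\,\partial/\partial x^k$ for odd $e_k$, with $v=\lambda e_k$. So
the full supermatrix of derivatives is again $\Ad(a)L_0$.

In Sections \ref{s-facts}--\ref{s-hom} we used four properties of the
determinant: continuity, multiplicativity, the formula for block triangular
matrices, and $\partial\log\det T=\tr(T^{-1}\partial T)$. All four hold for
$\Ber$ and $\str$ on invertible even supermatrices. Real parts are taken with
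respect to the conjugation which fixes $\Lambda$ and $\g$. Hence Theorem
\ref{jacobian} and Lemma \ref{kv} remain valid.

The function $\alpha_t^k$ has parity $|e_k|$, so that
\[
\sum_k(-1)^{|e_k|}\adj_k^x(\alpha_t^k\phi)
=\str(\partial_x\alpha_t\circ\ad x)\,\phi+\sum_k\alpha_t^k\adj_k^x\phi ,
\]
and likewise for $\beta_t$. This gives (\ref{leibniz}), and hence (\ref{hom}),
with the stated signs. For homogeneous $p$, the proof of Theorem \ref{main} then
changes only in the signs of the operators $E_k$, and Corollary \ref{module}
follows as before.
\end{proof}

\end{document}
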